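\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eb}{\textsc{Edge Bipartization}}
\newcommand{\mwc}{\textsc{Edge Multiway Cut}}
\newcommand{\ulc}{\textsc{Unique Label Cover}}
\newcommand{\bis}{\textsc{Minimum Bisection}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\par\medskip}

\title{Subexponential parameterized algorithms\\ for edge cut problems in string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String graphs are the intersection graphs of curves in the plane. They include planar, disk, segment, circle and chordal graphs. We give randomized algorithms that solve \eb{} on string graphs in time $2^{O(\sqrt{k}\log k)}\cdot n^{O(1)}$ and \mwc{} in time $2^{O(\sqrt{k}\log^4 k)}\cdot n^{O(1)}$, where $k$ is the number of deleted edges. These bounds were known for graphs excluding a fixed minor, whereas for string graphs the best previous bounds were those for general graphs. Both results come from a deterministic algorithm for \ulc{} with lists and a size constraint, which also solves \bis{} on string graphs in time $n^{O(\sqrt{k})}$. None of the algorithms needs a geometric representation of the input. As a consequence, crossing minimization in two-page book drawings with a fixed vertex order can be done in time $2^{O(\sqrt{k}\log k)}\cdot n^{O(1)}$, where $k$ is the number of crossings.
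\end{abstract}

\section{Introduction}

A graph is a \emph{string graph} if its vertices can be represented by curves in the plane so that two vertices are adjacent exactly when their curves meet. The class contains every intersection graph of arc-connected planar objects, in particular all planar, disk, segment and circle graphs, and it also contains all chordal graphs.

String graphs may have arbitrarily large cliques, yet they keep some of the structure of planar graphs. A string graph with $m$ edges has a balanced separator of size $O(\sqrt m)$~\cite{Lee,Matousek}, and this leads to algorithms that are subexponential in the number of vertices~\cite{BR}. Running times subexponential in the size of the \emph{solution} are harder to obtain. They are known for several vertex deletion problems on unit disk graphs~\cite{UDG} and disk graphs~\cite{Disk}, by arguments that use the shape of the objects.

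We study problems in which edges are deleted. In \eb{} we remove at most $k$ edges to make a graph bipartite; this is \textsc{Max-Cut} parameterized by the number of uncut edges. In \mwc{} we remove at most $k$ edges to disconnect given terminals from each other. On general graphs these problems can be solved in time $1.977^k\cdot n^{O(1)}$~\cite{PPW} and $1.84^k\cdot n^{O(1)}$~\cite{CCF}, respectively. The recently announced $2^{o(n)}$-time algorithms for \textsc{3-SAT} (see~\cite{Gaspers}) yield $2^{o(k)}\cdot n^{O(1)}$ bounds for a number of parameterized problems on general graphs~\cite{Kundu}, but they do not save a power of $k$ in the exponent.

Such a saving is possible in sparse classes. Pilipczuk, Pilipczuk, Sankowski and van Leeuwen~\cite{PPSL} solved \mwc{} on planar graphs in time $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue~\cite{BLLSX} and, independently, Marx, Misra, Neuen and Tale~\cite{MMNT} solved both problems in time $2^{\sqrt k\log^{O(1)}k}\cdot n^{O(1)}$ on graphs excluding a fixed minor. They use contraction decompositions~\cite{DHK,Klein}: the edges are split into many classes so that contracting any one class leaves a graph of small treewidth. Panolan, Saurabh and Zehavi~\cite{PSZ} and Bandyapadhyay et al.~\cite{UDG} developed contraction decompositions for unit disk graphs. As far as we know, no running time $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ with $\varepsilon>0$ was known for either problem on string graphs, or even on disk graphs or segment graphs.

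\paragraph{Our results and techniques.}
We show that on string graphs \eb{} can be solved in time $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$, and \mwc, with any number of terminals, in time $2^{O(\sqrt k\log^4k)}\cdot n^{O(1)}$. The input is just the graph, which matters because recognizing string graphs is NP-hard. For \eb{} the square root cannot be replaced by a smaller power of $k$ under the Satisfiability Hypothesis~\cite{SH,StearnsHunt}. Applied to circle graphs, the first algorithm minimizes crossings in two-page book drawings with a fixed vertex order, an NP-hard problem studied in~\cite{BZ,Masuda}.

Both results rest on a deterministic algorithm for a more general problem. We label the vertices with elements of an alphabet $\Sigma$, each edge prescribes a bijection between the labels of its ends, and at most $k$ edges may be violated. We solve this problem in time $(n|\Sigma|)^{O(\sqrt k)}$ and polynomial space, also in the presence of lists and a size constraint. This gives an $n^{O(\sqrt k)}$-time algorithm for \bis{} on string graphs, which is faster than the $2^{O(k)}\cdot n^{O(1)}$-time algorithm for general graphs~\cite{Kumabe} once $k$ is much larger than $\log^2n$. As in~\cite{BLLSX,MMNT}, the base $n$ is then replaced by a function of $k$ using the cut covering theorems of Kratsch and Wahlstr\"om~\cite{KW} and of Wahlstr\"om~\cite{Wahlstrom}. This is the only place where randomness is used.

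For some dense graphs one can list all small cuts and run a dynamic program over the list~\cite{Cluster,FP}. String graphs have too many small cuts for this, as a path shows. We count instead the \emph{restrictions} of solutions to a separator, and we allow the separator to be large. Suppose that $B$ is a connected vertex set incident with only $r$ violated edges. Then the labels on the whole closed neighbourhood $N[B]$ are determined by one label and at most $r$ exceptions. We prove that for every solution there is a separator, balanced with respect to the violated edges, that consists of $O(\sqrt k)$ vertices and the closed neighbourhoods of three paths incident with $O(\sqrt k)$ violated edges.

The existence proof follows the two steps of Lipton and Tarjan~\cite{LT}, distance levels and then root paths, with the fundamental cycle replaced by a parity argument. Neighbourhoods of shortest paths were used to separate string graphs by Gaven\v{c}iak et al.~\cite{Cops} in the game of cops and robbers. The remaining difficulty is that both the metric and the notion of balance depend on the unknown solution. We learn them together by repeatedly doubling weights, in the manner of Littlestone~\cite{Littlestone} and Clarkson~\cite{Clarkson}. There are $O(\sqrt k\log n)$ rounds and only three possible outcomes in each, so all runs can be enumerated.

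\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problems and states the cited results. Section~\ref{sec:sep} constructs the separators and bounds the number of labelings on them. Section~\ref{sec:alg} contains the algorithms and the lower bound, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, undirected and loopless, and may have parallel edges. When an edge is contracted, loops are removed and parallel edges are kept. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbours of vertices of $X$. We identify a path or a connected component with its vertex set. For a function $\mu$ on the vertices we write $\mu(X)=\sum_{v\in X}\mu(v)$. Logarithms are binary.

We denote the number of vertices by $n$, and assume that $n\ge2$, that $k\ge 2$, and that $k$ is at most the number of edges. Factors $n^{O(1)}$ in running times stand for polynomials in the size of the input.

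\subsection{String graphs}

A graph with parallel edges is a string graph if its underlying simple graph is one. We use the following standard description.

\begin{lemma}[see \cite{Lee}]\label{lem:regions}
A graph $G$ is a string graph if and only if there are a planar graph $H$ and nonempty sets $R_v\subseteq V(H)$, $v\in V(G)$, each inducing a connected subgraph of $H$, such that distinct vertices $u,v$ are adjacent in $G$ exactly when $R_u\cap R_v\ne\emptyset$.
\end{lemma}

We call the sets $R_v$ \emph{regions}. By Lemma~\ref{lem:regions}, string graphs are closed under deleting vertices and under contracting edges: to contract $uv$, replace $R_u$ and $R_v$ by their union. They are not closed under deleting edges.

\subsection{\ulc}

\begin{definition}
A \emph{system of constraints} on a graph $G$ over an alphabet $\Sigma$ assigns to every edge $e=uv$ two mutually inverse permutations $\pi_{e,u}$ and $\pi_{e,v}$ of $\Sigma$. A \emph{labeling} $\varphi\colon V(G)\to\Sigma$ \emph{satisfies} $e$ if $\varphi(v)=\pi_{e,u}(\varphi(u))$, and \emph{violates} $e$ otherwise. Given $\Sigma_1\subseteq\Sigma$, the \emph{size} of $\varphi$ is the number of vertices with a label in $\Sigma_1$.
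\end{definition}

\problem{\ulc}{A graph $G$ with a system of constraints over $\Sigma$, lists $L(v)\subseteq\Sigma$, a set $\Sigma_1\subseteq\Sigma$, integers $t$ and $k$}{Is there a labeling $\varphi$ of size $t$, with $\varphi(v)\in L(v)$ for all $v$, that violates at most $k$ edges?}

The size constraint is switched off by taking $\Sigma_1=\emptyset$ and $t=0$. \bis{} is the case in which $\Sigma=\{0,1\}$, all permutations are the identity, all lists are $\Sigma$, $\Sigma_1=\{1\}$ and $t=\lfloor n/2\rfloor$.

\subsection{\eb{} and \mwc}

\problem{\eb}{A graph $G$, an integer $k$}{Can $G$ be made bipartite by deleting at most $k$ edges?}

This is \ulc{} over $\Sigma=\mathbb Z_2$, where every edge $uv$ requires $\varphi(u)+\varphi(v)=1$.

\problem{\mwc}{A graph $G$, a set $T\subseteq V(G)$ of terminals, an integer $k$}{Is there a \emph{multiway cut} of size at most $k$, that is, a set of at most $k$ edges whose deletion leaves no two terminals in the same component?}

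This is \ulc{} over $\Sigma=T$ with identity permutations, where the list of each terminal contains only that terminal and all other lists are $T$.

We need two results on general graphs. An $(A,A')$-vertex cut is a set of vertices, possibly meeting $A\cup A'$, that intersects every path from $A$ to $A'$.

\begin{lemma}[Kratsch and Wahlstr\"om~\cite{KW}]\label{lem:kw}
Given a graph $G$ and $U\subseteq V(G)$, one can compute in randomized polynomial time a set $Z$ of $O(|U|^3)$ vertices such that, with probability at least $2/3$, for all $A,A'\subseteq U$ the set $Z$ contains a minimum $(A,A')$-vertex cut.
\end{lemma}

\begin{lemma}[Wahlstr\"om~\cite{Wahlstrom}]\label{lem:wahlstrom}
Given a graph $G$ and a set $T$ of terminals whose degrees sum to at most $c$, where $c\ge2$, one can compute in randomized polynomial time a set $Z$ of $c^{O(\log^3c)}$ edges that, with probability at least $2/3$, contains a minimum multiway cut for $T$.
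\end{lemma}

Lemma~\ref{lem:wahlstrom} is a special case of the construction of multicut-covering sets in~\cite{Wahlstrom}. Lemma~\ref{lem:kw} will be used in the following form.

\begin{corollary}\label{cor:cover}
Given a graph $G$, a set $T\subseteq V(G)$ and an integer $k$, one can compute in randomized polynomial time a set $Z$ of $O(k^3|T|^3)$ edges with the following property, with probability at least $2/3$. For every partition $(A,A')$ of $T$ whose two sides can be separated by deleting at most $k$ edges, $Z$ contains a minimum edge cut between $A$ and $A'$.
\end{corollary}
\begin{proof}
Take the line graph of $G$. For every $u\in T$ add a set $K_u$ of $k+1$ new vertices, each adjacent to all edges incident with $u$. Write $K_A=\bigcup_{u\in A}K_u$. Every edge cut between $A$ and $A'$ is a $(K_A,K_{A'})$-vertex cut. Conversely, a $(K_A,K_{A'})$-vertex cut of size at most $k$ misses a vertex of every $K_u$, so the edges of $G$ that it contains separate $A$ from $A'$. Hence, for the partitions in the statement, every minimum $(K_A,K_{A'})$-vertex cut is a minimum edge cut between $A$ and $A'$. Apply Lemma~\ref{lem:kw} with $U=K_T$ and discard the new vertices from its output.
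\end{proof}

\section{Separators of string graphs}\label{sec:sep}

We first find a separator made of neighbourhoods of paths, and then make these paths light with respect to given weights. Next we remove the need to know the weights. Finally we count the labelings on the separators obtained.

\subsection{Three paths from a root}

The following lemma is the only part of the argument that uses planarity. The paths in it are arbitrary.

\begin{lemma}\label{lem:three}
Let $G$ be a connected string graph with positive vertex weights $\mu$, and let $r\in V(G)$. For each $v\in V(G)$ let $Q_v$ be a path from $r$ to $v$. Then there are vertices $v_1,v_2,v_3$, not necessarily distinct, such that every component $C$ of $G-N[Q_{v_1}\cup Q_{v_2}\cup Q_{v_3}]$ has $\mu(C)\le\mu(V(G))/2$.
\end{lemma}
\begin{proof}
Take $H$ and the regions from Lemma~\ref{lem:regions}. We may delete the vertices of $H$ that lie in no region, extend a region by new pendant vertices, and add edges to $H$, without changing the represented graph. So we assume that $H$ is a triangulation of the sphere with at least four vertices, and that every $x\in V(H)$ lies in some region $R_{v(x)}$.

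Fix $x_0\in R_r$. For $x\in V(H)$, the union of the regions of the vertices of $Q_{v(x)}$ is connected and contains $x_0$ and $x$. Let $W_x$ be a path from $x_0$ to $x$ within this union. If $\sigma$ is an edge or a face of $H$, let $Q_\sigma$ be the union of the paths $Q_{v(x)}$ over the two or three vertices $x$ of $\sigma$.

Suppose that the lemma fails. Then for every edge or face $\sigma$, the graph $G-N[Q_\sigma]$ has a component $K_\sigma$ of weight more than $\mu(V(G))/2$, and this component is unique. If $e$ is an edge of a face $f$, then $K_f\subseteq K_e$. Put $\widehat K_\sigma=\bigcup_{u\in K_\sigma}R_u$. This set is nonempty and connected in $H$. Since $K_\sigma$ avoids $N[Q_\sigma]$, the set $\widehat K_\sigma$ is disjoint from $W_x$ for every vertex $x$ of $\sigma$.

We now add sets modulo $2$. The \emph{boundary} of a set of faces is the sum of their edge sets. On the sphere, every edge set in which all degrees are even is the boundary of exactly two sets of faces, and these two sets are complementary. For an edge $e=xy$ let
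\[
Z_e=E(W_x)+E(W_y)+\{e\}.
\]
All degrees in $Z_e$ are even, and no edge of $Z_e$ has an end in $\widehat K_e$. As $\widehat K_e$ is connected, all faces incident with $\widehat K_e$ belong to the same one of the two sets with boundary $Z_e$. Let $D_e$ be the other set.

Consider a face $f$ with edges $e_1,e_2,e_3$. Each of the three paths $W_x$, for $x$ a vertex of $f$, occurs twice in $Z_{e_1}+Z_{e_2}+Z_{e_3}$, so this sum is $\{e_1,e_2,e_3\}$. Therefore $D_{e_1}+D_{e_2}+D_{e_3}+\{f\}$ has empty boundary, which means that it is empty or consists of all faces. Take a face $f'$ incident with $\widehat K_f$. It lies in no $D_{e_i}$, because $\widehat K_f\subseteq\widehat K_{e_i}$. It differs from $f$, because no vertex of $f$ is in $\widehat K_f$. So the sum does not contain $f'$, and we conclude that
\[
\{f\}=D_{e_1}+D_{e_2}+D_{e_3}.
\]
Add these equalities over all faces $f$. The left side becomes the set of all faces. The right side becomes empty, since every edge lies on two faces. This is a contradiction.
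\end{proof}

The vertices $v_1,v_2,v_3$ can be found by testing all triples, so the regions are needed only in the proof.

\subsection{Separators with light paths}

\begin{definition}
Let $p$ be a positive integer. A \emph{$p$-pair} in $G$ is a pair $(S,B)$ of vertex sets such that $|S|\le3p$ and $B$ is the union of at most three paths. Its \emph{separator} is the set $S\cup N[B]$.
\end{definition}

\begin{lemma}\label{lem:light}
Given a string graph $G$ on a vertex set $V$, two functions $\omega,\mu$ from $V$ to the positive integers, and a positive integer $p$, one can find in polynomial time a $p$-pair $(S,B)$ such that
\begin{enumerate}
\item[(i)] $\omega(B)\le12\,\omega(V)/p$, and
\item[(ii)] every component $C$ of $G-(S\cup N[B])$ has $\mu(C)\le\mu(V)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\omega(V)/p$ and $S_0=\{v:\omega(v)>\lambda\}$, so that $|S_0|\le p$. If $(S_0,\emptyset)$ satisfies (ii), we return it. Otherwise $G-S_0$ has exactly one component $G'$ of $\mu$-weight more than $\mu(V)/2$.

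Fix a vertex $r$ of $G'$. For $v\in V(G')$ let $Q_v$ be a path of minimum $\omega$-weight from $r$ to $v$ in $G'$, and let $d(v)$ be its weight, counting both ends. Assign to $v$ the interval
\[
I_v=[\,d(v)-\omega(v),\ d(v)\,],
\]
which has length at most $\lambda$. If $u$ and $v$ are adjacent in $G'$, then $d(v)-\omega(v)\le d(u)$ and $d(u)-\omega(u)\le d(v)$, so $I_u$ and $I_v$ intersect. Along a path $Q_v$, each interval begins where the previous one ends.

For a real number $x$ let $L_x=\{v\in V(G'):x\in I_v\}$. The total length of all the intervals $I_v$ is at most $p\lambda$. Hence every interval of length $\lambda$ contains a point $x$ with $|L_x|\le p$, and we can find one because $L_x$ changes only at the ends of the intervals $I_v$. Choose a median $h$, so that each of the sets $\{v:d(v)<h\}$ and $\{v:d(v)>h\}$ has $\mu$-weight at most $\mu(V)/2$. Choose $a\in[h-\lambda,h]$ and $b\in[h,h+\lambda]$ with $|L_a|,|L_b|\le p$, and put $S=S_0\cup L_a\cup L_b$.

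Apply Lemma~\ref{lem:three} to $G'$, $\mu$ and the paths $Q_v$, and let $Q$ be the union of the three paths obtained. Define
\[
B=\{v\in Q: I_v\cap[a,b]\ne\emptyset\}.
\]
On each of the three paths, the vertices of $B$ form a subpath, possibly empty. Their intervals have disjoint interiors and lie in $[a-\lambda,b+\lambda]$, so the subpath has $\omega$-weight at most $4\lambda$. Thus $(S,B)$ is a $p$-pair satisfying (i).

Let $C$ be a component of $G-(S\cup N[B])$. If $C$ lies outside $G'$, then (ii) holds by the choice of $G'$. Otherwise the union of the intervals $I_v$, $v\in C$, is an interval containing neither $a$ nor $b$. If it lies to the left of $a$ or to the right of $b$, then (ii) holds by the choice of $h$. So suppose that it lies between $a$ and $b$. Then every vertex of $G'$ that belongs to $N[C]$ has an interval meeting $[a,b]$. If such a vertex were in $Q$, it would be in $B$, which is impossible because $C$ avoids $N[B]$. Hence $C$ is a connected subset of $G'-N[Q]$, and (ii) follows from Lemma~\ref{lem:three}.
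\end{proof}

\subsection{Separators for an unknown set of edges}

We would like to apply Lemma~\ref{lem:light} with both weight functions concentrated on the ends of the violated edges. The next lemma achieves the same effect without knowing these edges.

\begin{lemma}\label{lem:family}
Let $G$ be a string graph with at most $n$ vertices, let $j\ge1$ be an integer, and let $p=\lceil\sqrt j\,\rceil$. One can list $n^{O(p)}$ $p$-pairs, in time $n^{O(p)}$ and polynomial space, so that the following holds. For every set $F$ of at most $j$ edges there is a listed pair $(S,B)$ such that
\begin{enumerate}
\item[(a)] at most $38p$ edges of $F$ have an end in $B$, and
\item[(b)] every component of $G-(S\cup N[B])$ contains at most $4j/5$ edges of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=V(G)$. We traverse a ternary tree of depth $D=\lfloor(p+20)\log n\rfloor+1$. Every node carries two weight functions $\omega$ and $\mu$, and at the root both are identically $1$.

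At each node we compute a pair $(S,B)$ by Lemma~\ref{lem:light} and output it. We then divide the components of $G-(S\cup N[B])$ into two groups, with vertex sets $U_1$ and $U_2$, so that $\mu(U_1),\mu(U_2)\le2\mu(V)/3$. This is possible by (ii): add components to $U_1$ in order of decreasing weight until $\mu(U_1)\ge\mu(V)/3$ or none is left. The three children of the node are obtained by
\begin{center}
doubling $\omega$ on $B$, \qquad doubling $\mu$ on $U_1$, \qquad doubling $\mu$ on $U_2$,
\end{center}
respectively. The tree has $O(3^D)=n^{O(p)}$ nodes and all weights are at most $2^D$, which gives the bounds on time and space.

Fix $F$, and let $z(v)$ be the number of edges of $F$ incident with $v$, so that $z(V)\le2j$. Suppose that no listed pair satisfies both (a) and (b). Walk from the root to a leaf as follows. If (a) fails at the current node, double $\omega$ on $B$. Otherwise some component violates (b), and we double $\mu$ on the set $U_1$ or $U_2$ that contains it. Let $\alpha$ and $\beta$ be the numbers of steps of the two kinds, so that $\alpha+\beta=D$. Below, $\omega$ and $\mu$ in the displayed inequalities are the functions at the leaf.

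In a step of the first kind we have $z(B)>38p$, so the sum $\sum_vz(v)\log\omega(v)$ grows by more than $38p$. By (i), $\log\omega(V)$ grows by at most $\log(1+12/p)\le18/p$. Using $j\le p^2$ we obtain
\[
38p\,\alpha\ \le\ \sum_vz(v)\log\omega(v)\ \le\ 2j\log\omega(V)\ \le\ 2p^2\log n+36p\,\alpha .
\]
Thus $\alpha\le p\log n$.

In a step of the second kind, the set on which $\mu$ is doubled has $z$-weight more than $8j/5$, while $\log\mu(V)$ grows by at most $\log(5/3)<3/4$. Therefore
\[
\frac{8j}{5}\,\beta\ \le\ \sum_vz(v)\log\mu(v)\ \le\ 2j\log\mu(V)\ \le\ 2j\log n+\frac{3j}{2}\,\beta .
\]
Thus $\beta\le20\log n$. Together these bounds give $\alpha+\beta<D$, a contradiction.
\end{proof}

\subsection{Labelings of the separators}

The separator of a $p$-pair can contain almost all vertices of the graph. Nevertheless, condition (a) leaves few ways to label it.

\begin{lemma}\label{lem:traces}
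Let $G$ be a string graph with at most $n$ vertices and a system of constraints over $\Sigma$, and let $j\ge1$ be an integer. One can list $(n|\Sigma|)^{O(\sqrt j)}$ pairs $(X,\psi)$ with $X\subseteq V(G)$ and $\psi\colon X\to\Sigma$, in time $(n|\Sigma|)^{O(\sqrt j)}$ and polynomial space, so that the following holds. For every labeling $\varphi$ that violates at most $j$ edges there is a listed pair $(X,\psi)$ such that $\varphi|_X=\psi$ and every component of $G-X$ contains at most $4j/5$ edges violated by $\varphi$.
\end{lemma}
\begin{proof}
Consider a pair $(S,B)$ listed by Lemma~\ref{lem:family}, and let $X=S\cup N[B]$. The graph $G[B]$ has at most three components. Take a rooted spanning tree of each, and attach every vertex of $N[B]\setminus B$ as a leaf, using one edge from it to $B$. We obtain a rooted forest on $N[B]$ with at most three roots, in which every edge has an end in $B$.

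Go through all sets $Y\subseteq X$ of size at most $44p$ that contain $S$ and the roots, and through all labelings of $Y$. Extend each of them to a labeling $\psi$ of $X$ from the roots downwards: a vertex outside $Y$ receives the unique label that satisfies the forest edge to its parent. Output $(X,\psi)$. For each $(S,B)$ this produces at most $(n|\Sigma|+1)^{44p}$ pairs.

Let $F$ be the set of edges violated by $\varphi$, and let $(S,B)$ satisfy (a) and (b) for $F$. Let $Y$ consist of $S$, the roots, and the vertices whose forest edge to the parent is in $F$. By (a), $|Y|\le3p+3+38p\le44p$. The extension of $\varphi|_Y$ is $\varphi|_X$, and (b) gives the claim about components.
\end{proof}

\section{The algorithms}\label{sec:alg}

We begin with the general algorithm, from which the others are derived.

\begin{theorem}\label{thm:ulc}
\ulc{} on string graphs can be solved deterministically in time $(n|\Sigma|)^{O(\sqrt k)}$ and polynomial space. On a positive instance the algorithm returns a feasible labeling that violates the minimum number of edges.
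\end{theorem}
\begin{proof}
We solve a slightly more general problem. Every vertex $v$ and label $a$ have a \emph{penalty} $q(v,a)$, which is a nonnegative integer or $\infty$. The \emph{cost} of a labeling $\varphi$ is the number of edges it violates plus $\sum_vq(v,\varphi(v))$. Initially $q(v,a)=0$ if $a\in L(v)$, and $q(v,a)=\infty$ otherwise.

A \emph{table} stores at most one labeling of each size. It is a \emph{$j$-table} if, for every labeling $\varphi$ that violates at most $j$ edges, it stores a labeling of the same size whose cost is at most that of $\varphi$. A $k$-table of the input solves the problem. Given tables for vertex-disjoint graphs, the usual knapsack dynamic program finds in polynomial time, for every size, a cheapest union of one stored labeling from each table. We call this \emph{combining} the tables. Combining $j$-tables of the components of a graph gives a $j$-table of the graph, so it suffices to treat connected graphs.

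Let $G$ be connected. For $j=0$, a labeling that violates no edge is determined by the label of one vertex, and we try all $|\Sigma|$ possibilities. For $j\ge1$, we go through the pairs $(X,\psi)$ of Lemma~\ref{lem:traces}. For each component $C$ of $G-X$ define penalties $q_C$ on $C$ by adding to $q(v,a)$ the number of edges between $v$ and $X$ that are violated when $v$ has label $a$ and $X$ is labeled by $\psi$. The graph $G[C]$ is a string graph, and we recursively compute a $\lfloor4j/5\rfloor$-table for it with the penalties $q_C$. We combine these tables and extend the resulting labelings by $\psi$. Over all pairs $(X,\psi)$, we keep a cheapest labeling of each size.

To see that the result is a $j$-table, let $\varphi$ violate at most $j$ edges, and let $(X,\psi)$ be the pair that Lemma~\ref{lem:traces} provides for it. The cost of any extension of $\psi$ equals the cost of $\psi$ on $G[X]$ plus the costs of its restrictions to the components $C$, taken with the penalties $q_C$. Each restriction $\varphi|_C$ violates at most $\lfloor4j/5\rfloor$ edges. By induction, the table of $C$ stores a labeling of the same size as $\varphi|_C$ and no larger cost. Hence we find a labeling of the same size as $\varphi$ and no larger cost.

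A call with parameter $j\ge1$ makes $(n|\Sigma|)^{O(\sqrt j)}$ recursive calls, and its remaining work is bounded by the same expression. Since
\[
\sum_{i\ge0}\sqrt{(4/5)^ik}=O(\sqrt k),
\]
the total time is $(n|\Sigma|)^{O(\sqrt k)}$. The recursion has depth $O(\log k)$ and each level uses polynomial space.
\end{proof}

\begin{corollary}\label{cor:bisection}
\bis{} on string graphs can be solved deterministically in time $n^{O(\sqrt k)}$ and polynomial space.
\end{corollary}

For the next two theorems we contract the graph until few vertices remain, and then apply Theorem~\ref{thm:ulc}. Both algorithms have one-sided error: any solution they return is correct, and on a positive instance they return one with probability at least $2/3$.

\begin{theorem}\label{thm:eb}
\eb{} on string graphs can be solved by a randomized algorithm in time $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$.
\end{theorem}
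\begin{proof}
We use iterative compression~\cite{RSV}. We add the vertices one at a time, so that all intermediate graphs are string graphs, and maintain a labeling over $\mathbb Z_2$ that violates at most $k$ edges. If an induced subgraph has no such labeling, neither does the input.

Let $G$ be the current graph, and let $\chi$ be the previous labeling, extended arbitrarily to the new vertex. There is a set $Y$ of at most $k+1$ vertices that contains an end of every edge violated by $\chi$: take the new vertex and one end of each previously violated edge. Construct a graph $G'$ from $G$ by adding a vertex $\bar u$ for every $u\in Y$, and replacing each edge $uv$ violated by $\chi$, where $u$ is a chosen end in $Y$, with the edge $\bar uv$. We identify the edges of $G$ and $G'$. Let $T$ consist of the vertices $u$ and $\bar u$ for $u\in Y$.

For a labeling $\varphi$ of $G$, define $y=\varphi+\chi$ on $V(G)$ and $y(\bar u)=y(u)+1$ for $u\in Y$. This is a bijection between the labelings of $G$ and the functions $y\colon V(G')\to\mathbb Z_2$ with $y(\bar u)\ne y(u)$ for all $u\in Y$. An edge is violated by $\varphi$ exactly when its ends in $G'$ have different values of $y$.

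Apply Corollary~\ref{cor:cover} to $G'$, $T$ and $k$, obtaining a set $Z$ of $O(k^6)$ edges. Suppose that this step succeeds, and that some labeling $\varphi$ violates at most $k$ edges. Its function $y$ partitions $T$ into $A=\{u\in T:y(u)=1\}$ and $A'=T\setminus A$, and the violated edges separate $A$ from $A'$ in $G'$. So $Z$ contains an edge cut $F$ between $A$ and $A'$ with $|F|\le k$. Let $y'$ be the indicator function of the vertices reachable from $A$ in $G'-F$. It agrees with $y$ on $T$, so it corresponds to a labeling of $G$. This labeling violates only edges of $F$.

We may therefore restrict attention to labelings that satisfy a fixed spanning forest of $G-Z$. Such a labeling is given by one free element of $\mathbb Z_2$ for each tree of the forest. Contract the trees. An edge within a tree is violated either by all these labelings or by none, and we account for it directly. An edge between two trees prescribes the sum of their two free elements, which is a permutation constraint. Only edges of $Z$ join different trees. After isolated vertices are removed, we have an instance of \ulc{} on a string graph with at most $2|Z|$ vertices and two labels. Theorem~\ref{thm:ulc} solves it in time $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$.

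We repeat each compression step $O(\log n)$ times and reject if no repetition finds a labeling that violates at most $k$ edges. On a positive instance, all $n$ steps succeed with probability at least $2/3$.
\end{proof}

\begin{theorem}\label{thm:mwc}
\mwc{} on string graphs can be solved by a randomized algorithm in time $2^{O(\sqrt k\log^4k)}\cdot n^{O(1)}$.
\end{theorem}
\begin{proof}
We process the terminals one by one. For a terminal $u$, compute a minimum edge cut between $u$ and the other terminals, and contract into $u$ all vertices that remain connected to $u$ after this cut is deleted. By the isolation lemma of Dahlhaus et al.~\cite{Dahlhaus}, this does not change the minimum size of a multiway cut. The degree of $u$ now equals the size of a minimum cut between $u$ and the other terminals. Later contractions preserve this, because they do not change the degree of $u$ and cannot decrease the size of a minimum cut.

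If there is a multiway cut with at most $k$ edges, then the components of the terminals are left by at most $2k$ edges in total, counted with multiplicity. So we reject unless the degrees of the terminals sum to at most $2k$. We discard isolated terminals, which leaves at most $2k$ terminals, and accept if fewer than two remain.

Compute a set $Z$ of $k^{O(\log^3k)}$ edges by Lemma~\ref{lem:wahlstrom}. If a component of $G-Z$ contains two terminals, then the computation has failed and we reject. Otherwise we contract every component of $G-Z$ and remove isolated vertices. Every multiway cut of the new graph is a multiway cut of $G$, and with probability at least $2/3$ the minimum size is unchanged. The new graph is a string graph with at most $2|Z|$ vertices. Theorem~\ref{thm:ulc}, with the terminals as labels, solves the instance in time
\[
(k|Z|)^{O(\sqrt k)}\cdot n^{O(1)}=2^{O(\sqrt k\log^4k)}\cdot n^{O(1)}.\qedhere
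\]
\end{proof}

In a \emph{two-page book drawing} of a graph, the vertices lie on a circle and every edge is drawn either inside or outside it. Two edges cross exactly when they are on the same side and their four ends alternate around the circle.

\begin{corollary}\label{cor:book}
Given a graph with a fixed cyclic order of its vertices, a randomized algorithm decides in time $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$ whether it has a two-page book drawing with this order and at most $k$ crossings.
\end{corollary}
\begin{proof}
Form the graph whose vertices are the edges of the input, two of them being adjacent when their ends alternate. Draw the edges as chords, and move apart the chords that share an end so that they become disjoint. This shows that the graph is a string graph. A choice of sides is a labeling of it over $\mathbb Z_2$, and the crossings are the edges with equally labeled ends. Apply Theorem~\ref{thm:eb}.
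\end{proof}

Finally, we show that the square root in Theorem~\ref{thm:eb} is the right power of $k$. The construction is that of Bodlaender and Jansen~\cite{BJ} for split graphs, and we only keep track of the parameter.

\begin{lemma}\label{lem:lower}
If \eb{} on string graphs can be solved in time $f(k)\cdot n^{O(1)}$ for a nondecreasing function $f$, then \textsc{Max-Cut} on all simple $n$-vertex graphs can be solved in time $f(n^2)\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
Given $G$, for every pair $u,v$ of nonadjacent vertices add the edge $uv$ and a new vertex adjacent to exactly $u$ and $v$. The result is a split graph. It is therefore an intersection graph of subtrees of a tree, and so a string graph by Lemma~\ref{lem:regions}. For any labels of $u$ and $v$, the best label of the new vertex violates exactly one of the three new edges. Hence the minimum number of violated edges grows by the number of non-edges of $G$, and the new minimum is at most $\binom n2$.
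\end{proof}

The classical reduction from \textsc{3-SAT} to \textsc{Max-Cut} turns a formula with $m$ clauses into a graph with $O(m)$ vertices. Thus a running time $2^{O(k^{1/2-\varepsilon})}\cdot n^{O(1)}$, for some $0<\varepsilon<1/2$, would solve \textsc{3-SAT} in time $2^{O(m^{1-2\varepsilon})}$. This is excluded by the Satisfiability Hypothesis~\cite{SH,StearnsHunt}, or by its randomized version in the case of randomized algorithms.

\section{Conclusions}\label{sec:concl}

We have shown that the running times known for \eb{} and \mwc{} on minor-free graphs can also be achieved on string graphs, with no bound on the clique size and no restriction on the curves. The separators we use may be very large. What makes them useful is that the solutions have few distinct restrictions to them.

The bound for \bis{} in Corollary~\ref{cor:bisection} is not fixed-parameter tractable, because the covering results of Section~\ref{sec:prelim} do not preserve the sizes of the two sides. We do not know whether this problem can be solved on string graphs in time $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ for some $\varepsilon>0$. Our argument also does not extend to vertex deletion: a solution may delete many neighbours of $B$, and then Lemma~\ref{lem:traces} has no counterpart.

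Apart from closure under vertex deletion and edge contraction, we used the structure of string graphs only through Lemma~\ref{lem:light}. Does this lemma hold, with constants and a number of paths depending on $H$, for all graphs that exclude a fixed graph $H$ as an induced minor? A positive answer would give a single proof for string graphs and minor-free graphs.

\end{document}
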